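\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\graph}{Gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\var}{var}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tos}{\rightrightarrows}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Non-type (D) operators with a prescribed modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bueno and Svaiter found a non-type (D) operator in $c_0$, which is unbounded and not everywhere defined. We determine how regular such operators can be. Every non-reflexive Banach space carries one which is everywhere defined and norm-continuous, with bounded range. For each non-Lipschitz modulus of continuity, we characterize the spaces having a subspace which carries one with that modulus. No subspace carries a uniformly continuous one exactly when the space has the spreading-(u) property and contains no copy of $\ell^1$. The optimal modulus is $t\log(1/t)$ on the James space $J_2$, and $t^{1/(p-1)}$ on $J_p$ for $p>2$.\\

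keywords: maximal monotone, type (D), modulus of continuity, spreading model, James space.
\end{abstract}

\section{Introduction}

All Banach spaces in this paper are real. We view a Banach space $X$ inside $X^{**}$, write $B_X$ for its closed unit ball, and pair $X^{**}$ with $X^*$ by $\inner{\cdot}{\cdot}$. An operator $T:X\tos X^*$ is \emph{monotone} when $\inner{x-y}{x^*-y^*}\geq0$ for any two points $(x,x^*)$, $(y,y^*)$ of its graph $\graph(T)$, and \emph{maximal monotone} when, in addition, it has no proper monotone extension. The same terms apply to operators from $X^{**}$ to $X^*$. A \emph{monotone map on $X$} is a point-to-point monotone operator $T:X\to X^*$ defined on all of $X$. Continuity refers to the norm topologies. Recall that continuous monotone maps are maximal monotone.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Thus $\omega(\lambda t)\leq\max\{1,\lambda\}\omega(t)$. It is \emph{non-Lipschitz} if $\omega(t)/t\to\infty$ as $t\to0$. A map $T$ is \emph{$\omega$-continuous} if $\|Tx-Ty\|\leq C\omega(\|x-y\|)$ for some constant $C$, and \emph{locally} so if this holds on a neighborhood of each point. The letter $C$ denotes constants which may change from line to line.

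For a real sequence $s=(s_j)_{j\geq1}$ we put $s_0=0$, and we write
\[
\var(s)=\sum_{j\geq1}|s_j-s_{j-1}|,\qquad
\int r\,ds=\sum_{j\geq1}r_j(s_j-s_{j-1}).
\]
Finite sequences are padded with zeros and regarded as elements of $c_{00}$, the space of finitely supported sequences. A \emph{convex block sequence} of $(x_n)$ is a sequence $u_j\in\conv\{x_n\mid n\in I_j\}$, where the $I_j$ are finite sets with $\max I_j<\min I_{j+1}$. Each bounded sequence $u=(u_n)$ in $X$ defines a seminorm on $c_{00}$,
\[
\|(s_1,\dots,s_q)\|_u=\lim_{n\to\infty}\ \sup_{n\leq n_0<\dots<n_q}
\Big\|\sum_{i=1}^q s_i(u_{n_i}-u_{n_{i-1}})\Big\|.
\]

\begin{definition}[\cite{Gos71}]
Let $T:X\tos X^*$ be maximal monotone. Its \emph{monotone closure} consists of the pairs $(z,z^*)\in X^{**}\times X^*$ such that $\inner{x-z}{x^*-z^*}\geq0$ for all $(x,x^*)\in\graph(T)$. One says that $T$ is of \emph{type (D)} if each such pair is the weak$^*\times$norm limit of a bounded net in $\graph(T)$.
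\end{definition}

On a reflexive space this condition always holds. By a theorem of Marques Alves and Svaiter \cite[Theorem 4.4]{MAS}, if a maximal monotone $T$ is non-type (D), then there are $(z,z^*)\in X^{**}\times X^*$ and $\delta>0$ with
\begin{equation}\label{eq:NI}
\inner{x-z}{x^*-z^*}\geq\delta,\qquad\forall (x,x^*)\in\graph(T).
\end{equation}

The first non-type (D) operators were continuous linear maps on $\ell^1$ \cite{Gos72} and on $L^1[0,1]$ \cite{FP}. Bauschke and Borwein \cite{BB} showed that there is no such linear map on $c_0$, $\ell^\infty$ or $C[0,1]$. Borwein \cite[\S4]{Bor} asked whether all maximal monotone operators on some non-reflexive space are of type (D), and conjectured that this happens in the absence of $\ell^1$. Bueno and Svaiter \cite{BS} refuted the conjecture with an unbounded linear operator in $c_0$, which they carried to every space containing $c_0$ isometrically. Bauschke, Borwein, Wang and Yao \cite{BBWY} then covered the spaces containing an isomorphic copy of $c_0$, $\ell^1$, the James space or its dual. Yang's recent counterexamples to the sum conjecture \cite{Yang} live on spaces having $c_0$ or $\ell^1$ as a subspace or a quotient.

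In this paper we first construct, on \emph{every} non-reflexive space, a non-type (D) monotone map which is continuous and has bounded range (Theorem~\ref{thm:cont}). Our main result (Theorem~\ref{thm:main}) tells how far continuity can be improved. Given any non-Lipschitz modulus $\omega$, some subspace of $X$ carries an $\omega$-continuous non-type (D) monotone map if and only if $X$ has a bounded sequence whose convex block sequences $u$ all satisfy
\[
\Big|\int r\,ds\Big|\leq C_u\|r\|_u\,\omega(\|s\|_u),\qquad r,s\in c_{00},\ \var(s)\leq1.
\]
For $\omega(t)=t^\alpha$, $0<\alpha<1$, this inequality can be replaced by growth of order at least $k^{\alpha/(1+\alpha)}$ for the alternating sums of $2k$ terms of $u$. We deduce the correct form of Borwein's conjecture for uniformly continuous maps (Corollary~\ref{cor:unif}) and the optimal moduli on the James spaces (Corollary~\ref{cor:james}).

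The passage to a subspace cannot be omitted from the main theorem, as $C[0,1]$ shows (Proposition~\ref{pro:V}). We do not classify the spaces on which the whole space suffices. For the Lipschitz modulus we prove only that the condition above is necessary.

\section{A continuous non-type (D) operator on every non-reflexive space}

For $s\in\ell^\infty$ let $\sup s=\sup_{j\geq1}s_j$, and define
\[
M_0(s)=0,\qquad M_j(s)=\max\{M_{j-1}(s),\ s_j+1-\sup s\},
\]
\[
P(s)_j=M_j(s)-M_{j-1}(s).
\]
Since $M_j(s)$ increases to $1$, the vector $P(s)\in\ell^1$ is non-negative and has sum $1$. The recursion is Skorokhod's reflection, and the proof of monotonicity below is a discrete form of Tanaka's inequality \cite{Tan}.

\begin{lemma}\label{lem:P}
The map $P:\ell^\infty\to\ell^1$ is continuous, and for $s,s'\in\ell^\infty$,
\[
\inner{s-s'}{P(s)-P(s')}\geq0,\qquad \inner{s}{P(s)}\geq\sup s-1.
\]
Moreover, if
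\begin{equation}\label{eq:D}
D_j=M_j(s)-M_j(s'),\qquad d_j=s_j-s'_j-\sup s+\sup s',
\end{equation}
then $D_j$ lies between $D_{j-1}$ and $d_j$. In particular $\|D\|_\infty\leq2\|s-s'\|_\infty$.
\end{lemma}
\begin{proof}
The last assertions hold because $\max\{a,b\}-\max\{a',b'\}$ lies between $a-a'$ and $b-b'$. So each coordinate of $P$ is continuous. For non-negative vectors of sum $1$, coordinatewise convergence implies convergence in $\ell^1$. Hence $P$ is continuous.

Let $p=P(s)$ and $p'=P(s')$. We have $s_j+1-\sup s\leq M_j(s)$, with equality if $p_j>0$. This gives $\inner{s}{p}\geq\sup s-1$, and also
\[
\big(s_j+1-\sup s-M_j(s)\big)(p_j-p'_j)\geq0.
\]
Adding the same inequality with $s$ and $s'$ exchanged, we get
\[
d_j(p_j-p_j')\geq D_j(D_j-D_{j-1})\geq\tfrac12(D_j^2-D_{j-1}^2).
\]
Sum over $j$ and use $\sum_j(p_j-p'_j)=0$ to obtain $\inner{s-s'}{p-p'}\geq0$.
\end{proof}

\begin{proposition}\label{pro:T}
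Let $(f_j)$ be a bounded sequence in $X^*$ such that
\begin{equation}\label{eq:f}
\sup_j\inner{x}{f_j}\geq0\quad\forall x\in X,\qquad
0\notin\overline{\conv}^{\,\|\cdot\|}\{f_j\mid j\in\N\}.
\end{equation}
Put $Lx=(\inner{x}{f_j})_j$ and
\begin{equation}\label{eq:T}
Tx=\sum_{j\geq1}P(Lx)_j\,f_j.
\end{equation}
Then $T$ is a continuous monotone map with bounded range. It is non-type (D), and it has infinitely many maximal monotone extensions to $X^{**}\tos X^*$.
\end{proposition}
\begin{proof}
Since $\inner{v}{Tx}=\inner{Lv}{P(Lx)}$, the first assertion follows from Lemma~\ref{lem:P}. By separation there is $z\in X^{**}$ with $\inner{z}{f_j}\leq-1$ for all $j$. Then $\inner{z}{Tx}\leq-1$ for all $x$. Let $\kappa=-\inner{z}{f_1}\geq1$. For $0\leq\mu\leq1/(2\kappa)$ and $x\in X$,
\[
\inner{x-(2+\mu)z}{Tx-\mu f_1}\geq(1-\mu)\sup Lx-1+(2+\mu)(1-\mu\kappa)\geq0.
\]
So each pair $((2+\mu)z,\mu f_1)$ is in the monotone closure of $T$. For $\mu=0$ its second component is outside the closure of the range of $T$, whence $T$ is non-type (D).

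We finish as in \cite[Proposition 2.2]{BS}. Each of these pairs belongs to a maximal monotone extension of $T$. No two belong to the same one, because $\inner{(\mu-\mu')z}{(\mu-\mu')f_1}<0$ for $\mu\neq\mu'$.
\end{proof}

We shall use the following consequence of Rosenthal's $\ell^1$ theorem and \cite[Proposition 2.2]{Ros}. A bounded sequence with no weakly convergent subsequence has a subsequence $(x_n)$ which is weakly Cauchy or equivalent to the unit vector basis of $\ell^1$, and which satisfies, for some $C_0$,
\begin{equation}\label{eq:wide}
\Big\|\sum_{l\geq j}c_lx_l\Big\|+\Big|\sum_{l\geq j}c_l\Big|\leq C_0\Big\|\sum_{l\geq1}c_lx_l\Big\|,
\qquad c\in c_{00},\ j\in\N.
\end{equation}
This inequality passes to subsequences.

\begin{theorem}\label{thm:cont}
A Banach space is non-reflexive if and only if it carries a continuous non-type (D) monotone map with bounded range.
\end{theorem}
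\begin{proof}
Only the existence needs proof. If $X$ is non-reflexive, then $X^*$ contains a bounded sequence $(g_j)$ satisfying \eqref{eq:wide}. The sets $\conv\{g_j\mid j\leq n\}$ and $\conv\{g_j\mid j>n\}$ are at distance at least $1/C_0$. Hence no point belongs to all the sets $\overline{\conv}\{g_j\mid j>n\}$. Let $g$ be a weak$^*$ cluster point of $(g_j)$, and choose $n$ with $g\notin\overline{\conv}\{g_j\mid j>n\}$. Proposition~\ref{pro:T} applies to $f_j=g_{n+j}-g$.
\end{proof}

\section{The path norm of a bounded sequence}

A \emph{path norm} is a norm $\nn{\cdot}$ on $c_{00}$ such that
\begin{equation}\label{eq:path}
\nn{(s_{j_1},\dots,s_{j_k})}\leq\nn{s},\qquad 0\leq j_1\leq\dots\leq j_k.
\end{equation}
Examples are $\var$ and $\|\cdot\|_\infty$. These norms are a version, in difference coordinates, of the equal signs additive norms of Brunel and Sucheston \cite{BrS}. By \eqref{eq:path}, restricting a sequence to an interval, and translating the result, does not increase its norm. Repeating an entry leaves the norm unchanged. By convexity, so does inserting between two consecutive entries a number lying between them.

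For any seminorm $\nn{\cdot}$ on $c_{00}$ put
\[
b_k=\nn{(1,0,1,0,\dots,1,0)}\qquad(k\text{ ones}).
\]
For $\|\cdot\|_u$ we write $b_k(u)$. This number measures the alternating sums of $2k$ late terms of $u$. We say that the seminorm \emph{satisfies $Y(\omega)$} if, for some $C$,
\[
\Big|\int r\,ds\Big|\leq C\nn{r}\,\omega(\nn{s}),\qquad r,s\in c_{00},\ \var(s)\leq1.
\]
This property passes to larger seminorms and to equivalent ones. The norm $\var$ satisfies $Y(\omega)$ for every modulus $\omega$.

\begin{lemma}\label{lem:path}
For a path norm, $b_1\|s\|_\infty\leq\nn{s}\leq b_1\var(s)$, and
\begin{equation}\label{eq:vark}
\sum_{i=1}^k|s_{j_i}-s_{j_{i-1}}|\leq\frac{4k}{b_k}\nn{s},\qquad 0\leq j_0\leq\dots\leq j_k.
\end{equation}
\end{lemma}
\begin{proof}
The first two inequalities follow from \eqref{eq:path} and from the identity $s=\sum_j(s_j-s_{j+1})1_{[1,j]}$. Let $\Delta_i=|s_{j_i}-s_{j_{i-1}}|$. The sequence
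\[
(s_{j_0},\max\{s_{j_0},s_{j_1}\},\ \dots,\ s_{j_{k-1}},\max\{s_{j_{k-1}},s_{j_k}\})
\]
has norm at most $\nn{s}$, and so does the one with minima in place of maxima. Subtracting, $\nn{(0,\Delta_1,\dots,0,\Delta_k)}\leq2\nn{s}$. A cyclic permutation of the $\Delta_i$ turns this vector into a sum of two translated segments of it, hence into a vector of norm at most $4\nn{s}$. Averaging over the $k$ cyclic permutations gives \eqref{eq:vark}.
\end{proof}

The second item of the next lemma is a form of Young's estimate for Stieltjes sums \cite{You}.

\begin{lemma}\label{lem:young}
Let $\omega$ be a modulus.
\begin{enumerate}
\item If a seminorm satisfies $Y(\omega)$, then
\begin{equation}\label{eq:growth}
\inf_k b_k\,\omega(b_k/k)>0.
\end{equation}
In particular $b_k\to\infty$.
\item If a path norm satisfies \eqref{eq:growth}, then there is $C$ such that
\[
\Big|\int r\,ds\Big|\leq C\nn{r}\,2^{-N}\sum_{m=0}^N2^m\omega(2^{-m})
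\]
whenever $N\geq0$ is an integer, $\var(s)\leq1$ and $\nn{s}\leq b_12^{-N}$. If also $\omega(t)/t^\gamma$ is non-increasing for some $\gamma\in(0,1)$, then the norm satisfies $Y(\omega)$.
\item A path norm with $b_k\to\infty$ satisfies $Y(\omega')$ for some non-Lipschitz modulus $\omega'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, take $r=(1,0,\dots,1,0)$ with $k$ ones and $s=r/(2k)$. Then $\var(s)=1$ and $\int r\,ds=1/2$.

Now consider a path norm. For every $s\in c_{00}$ and $k\in\N$ there is an eventually constant $s'$ with
\begin{equation}\label{eq:approx}
\|s-s'\|_\infty\leq4\nn{s}/b_k,\qquad \var(s')\leq4k\nn{s}/b_k.
\end{equation}
Indeed, let $j_0=0$ and let $j_{i+1}$ be the first $j>j_i$ with $|s_j-s_{j_i}|>4\nn{s}/b_k$. By \eqref{eq:vark} this stops after fewer than $k$ steps. Put $s'_j=s_{j_i}$, where $j_i$ is the last selected index not exceeding $j$, and apply \eqref{eq:vark} again. Note also that, for eventually constant sequences, summation by parts gives
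\begin{equation}\label{eq:parts}
\Big|\int r\,ds\Big|\leq\min\{\|r\|_\infty\var(s),\ 2\var(r)\|s\|_\infty\}.
\end{equation}

For item 2 we may assume $\omega(1)=1$ and $\nn{r}=1$. Let $c\in(0,1]$ be a lower bound in \eqref{eq:growth}. For $\tau=2^{-m}$ choose $k$ with $1\leq k\tau\omega(\tau)\leq2$. Then $b_k\geq ck\tau/2$, since otherwise $b_k\omega(b_k/k)<c$. So \eqref{eq:approx} provides $s^m$ with
\[
\|s-s^m\|_\infty\leq C\omega(2^{-m})\nn{s},\qquad\var(s^m)\leq C2^m\nn{s},
\]
and likewise $r^m$. Put $r^{-1}=0$ and $\rho^m=r^m-r^{m-1}$. Then $\|\rho^m\|_\infty\leq C\omega(2^{-m})$ and $\var(\rho^m)\leq C2^m$. Writing $s=s^m+(s-s^m)$ and using \eqref{eq:parts}, we obtain
\[
\Big|\int\rho^m\,ds\Big|\leq C2^m\omega(2^{-m})\nn{s}.
\]
Also $|\int(r-r^N)\,ds|\leq C\omega(2^{-N})$. Adding these estimates proves the stated bound. If $\omega(t)/t^\gamma$ is non-increasing, then $\omega(2^{-m})\leq2^{(N-m)\gamma}\omega(2^{-N})$, so the bound is at most $C\omega(2^{-N})$. For $s\neq0$ with $\var(s)\leq1$ we have $\nn{s}\leq b_1$, and the largest permitted $N$ gives $Y(\omega)$.

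For item 3, apply \eqref{eq:approx} to $r$ and use \eqref{eq:parts}. If $\var(s)\leq1$, this gives $|\int r\,ds|\leq C\nn{r}(1+k\nn{s})/b_k$ for every $k$. So $\omega'(t)=\sqrt t+\inf_k(1+kt)/b_k$ will do.
\end{proof}

The next proposition attaches a path norm to a sequence. Its proof uses oscillation sets in the manner of Haydon, Odell and Rosenthal \cite{HOR}. The choice of a best convex block sequence is close to the optimal sequences of Argyros and Kanellopoulos \cite{AK}, and item 3 is a quantitative relative of Rosenthal's $c_0$ theorem \cite{Ros}.

\begin{proposition}\label{pro:norm}
Let $(x_n)$ be a bounded sequence in $X$ with no weakly convergent subsequence. After passing to a subsequence, there is a path norm with the following properties.
\begin{enumerate}
\item $\nn{\cdot}\leq\|\cdot\|_u$ for every convex block sequence $u$ of $(x_n)$.
\item Either $\nn{\cdot}=\|\cdot\|_u$ for some such $u$, or $(x_n)$ is equivalent to the basis of $\ell^1$ and $\nn{\cdot}$ is a multiple of $\var$.
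\item For every $\nu:\N\to\N$ tending to infinity, there are a closed subspace $Y\subset X$ and a bounded sequence $(f_j)$ in $Y^*$, satisfying \eqref{eq:f} on $Y$, such that for some $C$ and all $x\in Y$, $k\in\N$,
\begin{equation}\label{eq:sample}
\nn{(\inner{x}{f_{j_1}},\dots,\inner{x}{f_{j_k}})}\leq C\|x\|,\qquad \nu(k)\leq j_1\leq\dots\leq j_k.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Assume $\|x_n\|\leq1$ and pass to a subsequence as in \eqref{eq:wide}. In item 3, $Y$ will be the closed span of a further subsequence $(y_l)$, and
\[
\Big\langle\sum_lc_ly_l,f_j\Big\rangle=\sum_{l\geq j}c_l.
\]
These functionals have norm at most $C_0$ and are weak$^*$ null. Each convex combination of them takes the value $1$ at some $y_l$. Hence \eqref{eq:f} holds. If $(x_n)$ is equivalent to the basis of $\ell^1$, all three items hold with $y_l=x_l$ and a small multiple of $\var$. So suppose that $x_n\to z\in X^{**}$ weak$^*$. We regard elements of $X^{**}$ as functions on the compact space $K=(B_{X^*},w^*)$.

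\emph{Definition of the norm.}
Call $t=(t_0,\dots,t_q)\in[-1,1]^{q+1}$ \emph{$\eta$-admissible} if there are non-empty sets $E_0,\dots,E_q\subset K$ with
\[
E_{i-1}\subset\overline{E_i}\quad(1\leq i\leq q),\qquad |z-t_i|\leq\eta\ \text{ on }E_i\quad(0\leq i\leq q).
\]
Admissibility is preserved by deleting entries, by repeating entries, and by $t\mapsto-t$. For $s=(s_1,\dots,s_q)$ put
\[
N_\eta(s)=\sup\Big\{\sum_{i=1}^qs_i(t_i-t_{i-1})\ \Big|\ t\text{ is $\eta$-admissible}\Big\},
\qquad\nn{s}=\lim_{\eta\downarrow0}N_\eta(s).
\]
These are well defined seminorms on $c_{00}$, and the limit is decreasing. They satisfy \eqref{eq:path}, because
\[
\sum_is_{j_i}(t_i-t_{i-1})=\sum_{j\geq1}s_j(t'_j-t'_{j-1}),\qquad t'_j=t_{\#\{i\,\mid\, j_i\leq j\}}.
\]

\emph{Item 1.}
Let $t$ be $\eta$-admissible. Any convex block sequence $u$ converges to $z$ pointwise on $K$. Pick $g_0\in E_0$ and an arbitrarily large $n_0$ with $|u_{n_0}(g_0)-t_0|<2\eta$. This is an open condition on $g_0$, so some $g_1\in E_1$ satisfies it too. Pick $n_1>n_0$ with $|u_{n_1}(g_1)-t_1|<2\eta$, and continue. We end with $g_q\in K$ such that $|u_{n_i}(g_q)-t_i|<2\eta$ for all $i$. Therefore $\|s\|_u\geq N_\eta(s)-2\eta\var(s)$. Let $\eta\to0$.

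\emph{Item 2.}
For $p\in\N$ and finite sequences $t$ in $\Gamma_p=\{i/p\mid i\in\Z,\ |i|\leq p\}$, define compact sets by
\[
K^p_\emptyset=K,\qquad K^p_{(\tau,t)}=\overline{\{g\in K^p_t\mid |z(g)-\tau|\leq1/p\}}.
\]
If $t$ is non-empty and $K^p_t\neq\emptyset$, then $t$ is $1/p$-admissible. We choose successive convex blocks $u_j$ so that
\begin{equation}\label{eq:mazur}
\sup_H(w+au_j)\leq\sup_H(w+az)+1/j
\end{equation}
for the following finitely many triples $(H,a,w)$: the set $H=K^p_t$ is non-empty, with $p$ and the length of $t$ at most $j$; $a\in\Z\cap[-j,j]$; and $w$ is a combination of $u_1,\dots,u_{j-1}$ with coefficients in $\Z\cap[-j,j]$. This is possible. Indeed, the continuous functions $(w+ax_n-\sup_H(w+az))^+$ are uniformly bounded and tend to $0$ pointwise on $H$, hence weakly in $C(H)$. Mazur's theorem, applied in the finite product of the spaces $C(H)$, gives one convex combination which works for all the triples.

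Let $s=(s_1,\dots,s_q)$ have integer entries, and put $a_i=s_i-s_{i+1}$ for $0\leq i\leq q$. Fix $p$, take $n_0<\dots<n_q$ with $n_0$ large, and let $w_i=\sum_{l\leq i}a_lu_{n_l}$, $w_{-1}=0$. If $K_t^p\ne\emptyset$ and $t$ has length $q-i$, then \eqref{eq:mazur} gives $t_i\in\Gamma_p$ such that $K^p_{(t_i,t)}\neq\emptyset$ and
\[
\sup_{K^p_t}w_i\leq\sup_{K^p_{(t_i,t)}}w_{i-1}+a_it_i+\frac{|a_i|}p+\frac1{n_0}.
\]
Use this for $i=q,\dots,0$, starting with $t=\emptyset$. Since $w_q=\sum_is_i(u_{n_i}-u_{n_{i-1}})$ and $\sum_ia_it_i=\sum_is_i(t_i-t_{i-1})$, we get
\[
\|s\|_u\leq N_{1/p}(s)+\var(s)/p.
\]
Let $p\to\infty$. By homogeneity and continuity, $\|s\|_u=\nn{s}$ for all $s\in c_{00}$. Finally $b_1(u)\geq1/C_0$ by \eqref{eq:wide}, so \eqref{eq:path} shows that $\nn{\cdot}$ is a norm.

\emph{Item 3.}
For each $k$ let $\mathcal T_k$ be a finite $1/k$-net, for the sup-norm, in the set of $1/k$-admissible tuples of length $k+1$. Then
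\begin{equation}\label{eq:net}
\nn{s}\leq\max_{t\in\mathcal T_k}\sum_{i=1}^ks_i(t_i-t_{i-1})+2\|s\|_\infty,\qquad s\in\R^k.
\end{equation}
Fix sets $E^t_i$ witnessing the admissibility of each $t\in\mathcal T_k$.

Suppose that $y_1,\dots,y_{j-1}$ have been chosen. Only finitely many $k$ satisfy $\nu(k)\leq j$. For these $k$ and for $t\in\mathcal T_k$ choose, in the order $i=0,\dots,k$, finite non-empty sets $A^t_{i,j}\subset E^t_i$, containing $A^t_{i,j-1}$ when this is defined, with the following property for $i\geq1$: for each $g\in A^t_{i-1,j}$ there is $g'\in A^t_{i,j}$ with $|\inner{y_l}{g-g'}|\leq2^{-j}/k$ for all $l<j$. Then choose a later term $y_j$ of $(x_n)$ such that $|y_j-z|\leq2^{-j}$ on all these finite sets.

Let $t\in\mathcal T_k$ and $j_0=\nu(k)\leq j_1\leq\dots\leq j_k$, and put $j_{k+1}=\infty$. Select successively $g_i\in A^t_{i,j_i}$ so that $|\inner{y_l}{g_i-g_{i-1}}|\leq2^{-j_i}/k$ for $i\geq1$ and $l<j_i$. Then
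\[
|\inner{y_l}{g_k}-z(g_i)|\leq2^{1-l},\qquad j_i\leq l<j_{i+1}.
\]
Let $x=\sum c_ly_l$ be a finite sum with $\|x\|\leq1$, and put $s_j=\inner{x}{f_j}$, $s_\infty=0$. We have $|s_j|\leq C_0$ and $|c_l|\leq2C_0$. Applying $g_k$ to $\sum_{l\geq j_0}c_ly_l$ and using \eqref{eq:wide}, we find
\[
\Big|\sum_{i=0}^kz(g_i)(s_{j_i}-s_{j_{i+1}})\Big|\leq5C_0.
\]
This sum equals $z(g_0)s_{j_0}+\sum_{i=1}^ks_{j_i}(z(g_i)-z(g_{i-1}))$. Since $|z(g_i)-t_i|\leq1/k$, it follows that $\sum_is_{j_i}(t_i-t_{i-1})\leq8C_0$. Now \eqref{eq:net} and density give \eqref{eq:sample} with $C=10C_0$.
\end{proof}

\section{Non-type (D) operators with a given modulus}

We first estimate the modulus of the operator \eqref{eq:T}. The point is that running maxima are Lipschitz for every path norm. For $p$-variation this is due to Falkowski and S\l omi\'nski \cite{FS}.

\begin{proposition}\label{pro:suff}
Let $\omega$ be a non-Lipschitz modulus, and let $\nn{\cdot}$ be a path norm satisfying $Y(\omega)$. There is $\nu:\N\to\N$ tending to infinity such that the map \eqref{eq:T} is $\omega$-continuous for every bounded sequence of functionals $(f_j)$ satisfying \eqref{eq:sample}.
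\end{proposition}
\begin{proof}
By Lemma~\ref{lem:young} there are $k_0<k_1<\cdots$ with $b_{k_m}\geq2^m$. Define $\nu(k)=\lceil2^m\omega(2^{-m})\rceil$, where $m$ is least with $k\leq k_m+1$. This function is non-decreasing and tends to infinity.

Since $T$ has bounded range, it suffices to prove $|\inner{v}{Tx-Tx'}|\leq C\omega(h)$ when $\|v\|\leq1$ and $\|x-x'\|\leq h=2^{-m}$, with $m\geq0$. Put $k=k_m$, $n=\nu(k+1)=\lceil\omega(h)/h\rceil$ and $r=Lv$. Define $D$ and $d$ by \eqref{eq:D} with $s=Lx$ and $s'=Lx'$. Then
\[
\inner{v}{Tx-Tx'}=\int r\,dD,\qquad\|D\|_\infty\leq Ch,\qquad\var(D)\leq2,\qquad D_j\to0.
\]
The terms of $\int r\,dD$ with $j\leq n$ contribute at most $Cnh\leq C\omega(h)$.

By \eqref{eq:sample} and \eqref{eq:vark}, there is a constant $C_1$ such that $\sum_{i=1}^k|r_{j_i}-r_{j_{i-1}}|\leq C_1kh$ whenever $n<j_0<\dots<j_k$. Starting at $n+1$, begin a new interval each time $r$ differs by more than $C_1h$ from its first value on the current interval. This divides $(n,\infty)$ into $q\leq k$ intervals $(l_{i-1},l_i]$, with $l_0=n$ and $l_q=\infty$. Put
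\[
\rho=(r_{l_0+1},\dots,r_{l_{q-1}+1}),\qquad\sigma=(D_{l_1},\dots,D_{l_{q-1}}).
\]
Then $\nn{\rho}\leq C$, $\var(\sigma)\leq2$, and
\[
\Big|\sum_{j>n}r_j(D_j-D_{j-1})-\int\rho\,d\sigma\Big|\leq2C_1h+|\rho_1D_n|\leq Ch\leq C\omega(h).
\]
In view of $Y(\omega)$, it remains to show that $\nn{\sigma}\leq Ch$.

By Lemma~\ref{lem:P}, $D_j=(1-\theta_j)D_{j-1}+\theta_jd_j$ with $\theta_j\in[0,1]$. For fixed $D_n$ and $d$, the solution of this recursion on $n<j\leq l_{q-1}$ is affine in each $\theta_j$ separately. So $\sigma$ is a convex combination of the sequences obtained by taking every $\theta_j$ in $\{0,1\}$. Each of them has the form
\[
(D_n,\dots,D_n,d_{j_1},\dots,d_{j_p}),\qquad n<j_1\leq\dots\leq j_p,\quad 0\leq p<k.
\]
Here $|D_n|\leq Ch$, and $d$ differs from $L(x-x')$ by a constant of size at most $Ch$. Indicators of finite intervals have norm $b_1$. Hence \eqref{eq:sample} bounds the norm of each of these sequences by $Ch$.
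\end{proof}

For the converse we use iterated limits, in an argument inspired by Kalton's interlacing graphs \cite{Kal}. Fix a free ultrafilter on $\N$. The \emph{limit in a given order} of a bounded expression in several integer variables is the iterated limit along this ultrafilter, with the first variable outermost. It depends only on the values at tuples which increase in the given order and start arbitrarily late. For a bounded sequence $w$ in $X$ and a bounded function $F:\N^k\to X^*$, put
\[
t_i(w,F)=\lim_{n_1}\cdots\lim_{n_i}\ \lim_l\ \lim_{n_{i+1}}\cdots\lim_{n_k}\inner{w_l}{F(n_1,\dots,n_k)},\qquad 0\leq i\leq k.
\]

\begin{proposition}\label{pro:nec}
Let $T$ be a continuous non-type (D) monotone map on $X$. There is $y\in X$ with the following property. If $\omega$ is a modulus and $T$ is $\omega$-continuous near $y$, then $X$ contains a bounded sequence such that $\|\cdot\|_u$ satisfies $Y(\omega)$ for each of its convex block sequences $u$.
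\end{proposition}
\begin{proof}
\emph{Localization.}
By \eqref{eq:NI}, after subtracting a constant from $T$, there are $z\in X^{**}\setminus\{0\}$ and $\delta>0$ with
\[
\Phi(x):=\inner{x-z}{Tx}\geq\delta,\qquad\forall x\in X.
\]
Use Goldstine's theorem to choose $x_n\in\|z\|B_X$ inductively, so that $|x_n-z|\leq1/n$ on the norm-compact set $T(\conv\{x_1,\dots,x_{n-1}\})$. Let $H=\overline{\conv}\{x_n\mid n\in\N\}$. By continuity, $\inner{x_n-z}{Tx}\to0$ for all $x\in H$. Ekeland's variational principle gives $y\in H$ such that
\[
\Phi(x)\geq\Phi(y)-\frac{\delta}{8\|z\|}\|x-y\|,\qquad\forall x\in H.
\]

Suppose that $T$ is $\omega$-continuous near $y$. For some $\lambda\in(0,1)$, the map $f(v)=T((1-\lambda)y+\lambda v)$ is $\omega$-continuous on $H$. Let $R=\sup_H\|f\|<\infty$. For $v\in H$ and $x=(1-\lambda)y+\lambda v$, monotonicity gives $\inner{y-v}{Tx}\leq\inner{y-v}{Ty}$. Hence
\begin{align*}
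\Phi(y)-\lambda\delta/4\leq\Phi(x)&=(1-\lambda)\inner{y-v}{Tx}+\inner{v-z}{f(v)}\\
&\leq(1-\lambda)\Phi(y)+|\inner{z-v}{Ty}|+\inner{v-z}{f(v)}.
\end{align*}
Discard finitely many $x_n$, so that $|\inner{z-x_n}{Ty}|\leq\varepsilon:=\lambda\delta/4$ for all $n$. Then every convex block sequence $u$ satisfies
\begin{equation}\label{eq:gap}
\lim_l\inner{v-u_l}{f(v)}\geq2\varepsilon,\qquad\forall v\in\conv\{x_n\mid n\in\N\}.
\end{equation}
Taking $v=u_m$, we see that no such $u$ converges in norm. By Mazur's theorem, $(x_n)$ has no weakly convergent subsequence.

Pass to a subsequence as in Proposition~\ref{pro:norm}. It suffices to prove $Y(\omega)$ for its path norm. If $\limsup b_k/k>0$, Lemma~\ref{lem:path} shows that this norm is equivalent to $\var$, and we are done. So assume that $b_k/k\to0$, and take $u$ with $\|\cdot\|_u=\nn{\cdot}$.

\emph{Two separated limits.}
Fix $r,s\in c_{00}$ with $\var(s)\leq1$, both vanishing from the index $q$ on. By approximation we may assume that $s$ has rational entries. Choose $k$ such that $ks$ has integer entries and $Rb_k/k\leq\varepsilon$. For $n\in\N^k$ put
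\[
v(n)=\frac1k\sum_{i=1}^ku_{n_i},\qquad F(n)=f(v(n)),\qquad t_i=t_i(u,F).
\]
Take limits in the order $n_1,m_1,\dots,n_k,m_k$. By \eqref{eq:gap}, the limit of $\inner{v(n)}{F(n)}$ is at least $t_k+2\varepsilon$. The limit of $\inner{v(m)}{F(n)}$ is $\frac1k\sum_{i=1}^kt_i$, and that of $\|v(m)-v(n)\|$ is at most $b_k/k$. So there is $p$ with
\[
1\leq p<k,\qquad t_p-t_k\geq\varepsilon.
\]

\emph{Truncations of $s$.}
Let
\[
a_j=k\sum_{i=1}^j(s_i-s_{i-1})^+,\qquad a'_j=k\sum_{i=1}^j(s_i-s_{i-1})^-.
\]
These are non-decreasing sequences of integers in $[0,k]$, and $a_j-a'_j=ks_j$. Let $\chi:\Z\to\{p,\dots,k\}$ be the nearest point map. For $\theta\in\Z$ put
\[
\alpha_j=\chi(\theta+a_j),\qquad\beta_j=\chi(\theta+a_j'),\qquad\sigma_j=(\alpha_j-\beta_j)/k.
\]
Then $|\sigma_j|\leq|s_j|$. Divide $\{0,\dots,q\}$ into at most five intervals, according to whether each of $\theta+a_j$ and $\theta+a'_j$ lies below, in, or above $[p,k]$. On each interval, $\sigma$ equals $s$ or is monotone. Its restriction to the interval has norm at most $\nn{s}$ in the first case. In the second case, by Lemma~\ref{lem:path}, the norm is at most $4b_1\|s\|_\infty\leq4\nn{s}$. Therefore $\nn{\sigma}\leq20\nn{s}$.

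Consider variables $n_1,\dots,n_k$, $m_1,\dots,m_k$ and $l_0,\dots,l_q$. Identify $n_i$ with $m_i$ for $i\leq\alpha_0=\beta_0$ and for $i>\alpha_q=\beta_q$. Order the variables, keeping each list in its own order, so that exactly $\alpha_j$ of the $n_i$ and $\beta_j$ of the $m_i$ precede $l_j$. Between $l_{j-1}$ and $l_j$ only one of these two lists occurs. So the partial sums of the coefficients of $v(n)-v(m)$ pass monotonically from each $\sigma_{j-1}$ to $\sigma_j$, and end at $0$. Inserting intermediate values does not change a path norm. Hence the limit of $\|v(n)-v(m)\|$ in this order is at most $\nn{\sigma}$. Taking the limit of
\[
\Big\langle\sum_{j=1}^qr_j(u_{l_j}-u_{l_{j-1}}),\ F(n)-F(m)\Big\rangle,
\]
we obtain
\begin{equation}\label{eq:theta}
\Big|\int r\,d\xi^\theta\Big|\leq C\nn{r}\,\omega(20\nn{s}),\qquad\text{where }\xi^\theta_j=t_{\alpha_j}-t_{\beta_j},
\end{equation}
and $C$ depends only on $f$.

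\emph{Averaging.}
We have $\xi^\theta=0$ for $|\theta|\geq k$, and telescoping gives
\[
\sum_{\theta\in\Z}\xi^\theta_j=(a_j-a'_j)(t_k-t_p)=k(t_k-t_p)s_j.
\]
Summing \eqref{eq:theta} over $\theta$ yields $k\varepsilon|\int r\,ds|\leq2kC\nn{r}\,\omega(20\nn{s})$. This proves $Y(\omega)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and $\omega$ a non-Lipschitz modulus. The following are equivalent.
\begin{enumerate}
\item[(a)] Some closed subspace of $X$ carries an $\omega$-continuous non-type (D) monotone map with bounded range.
\item[(b)] Some closed subspace of $X$ carries a locally $\omega$-continuous non-type (D) monotone map.
\item[(c)] $X$ contains a bounded sequence such that $\|\cdot\|_u$ satisfies $Y(\omega)$ for each of its convex block sequences $u$.
\end{enumerate}
If $\omega(t)/t^\gamma$ is non-increasing for some $\gamma\in(0,1)$, they are also equivalent to:
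\begin{enumerate}
\item[(d)] $X$ contains a bounded sequence such that $\inf_kb_k(u)\,\omega(b_k(u)/k)>0$ for each of its convex block sequences $u$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Proposition~\ref{pro:nec} shows that (b) implies (c), and Lemma~\ref{lem:young} that (c) implies (d).

Take a sequence as in (c), or as in (d) under the additional hypothesis. It has no weakly convergent subsequence, since Mazur's theorem would then give a convex block sequence with $\|\cdot\|_u=0$. Its path norm satisfies $Y(\omega)$ by item 2 of Proposition~\ref{pro:norm}, together with Lemma~\ref{lem:young} in case (d). Take $\nu$ from Proposition~\ref{pro:suff}, and then $Y$ and $(f_j)$ from item 3 of Proposition~\ref{pro:norm}. By Propositions~\ref{pro:T} and~\ref{pro:suff}, the map \eqref{eq:T} on $Y$ is as required in (a).
\end{proof}

By \cite[Theorem 2.3]{BS}, a map $T$ on a subspace $Y$ as in (a) gives a non-type (D) maximal monotone operator in $X$ itself, namely $Sx=\{x^*\in X^*\mid x^*|_Y=Tx\}$ for $x\in Y$. On its domain, $S$ is $\omega$-continuous for the Hausdorff distance.

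\section{Uniformly continuous operators on classical spaces}

Following Farmaki \cite{Far}, $X$ has the \emph{spreading-(u) property} if every weakly Cauchy sequence which is not weakly convergent has a convex block sequence with a spreading model equivalent to the summing basis of $c_0$.

\begin{corollary}\label{cor:unif}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] On every closed subspace of $X$, all locally uniformly continuous monotone maps are of type (D).
\item[(b)] On every closed subspace of $X$, all uniformly continuous monotone maps with bounded range are of type (D).
\item[(c)] $X$ has the spreading-(u) property and contains no isomorphic copy of $\ell^1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (c). By the theorems of Rosenthal and Mazur, every bounded sequence has a convex block sequence $u$ with $\sup_kb_k(u)<\infty$. By Lemma~\ref{lem:young}, $\|\cdot\|_u$ satisfies no condition $Y(\omega)$. A map which is uniformly continuous on a ball is $\omega$-continuous there for some modulus $\omega$. So Proposition~\ref{pro:nec} gives (a), which implies (b).

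Assume (b). Theorem~\ref{thm:main}, with $\omega(t)=\sqrt t$, excludes $\ell^1$. Let $x_n\to z\in X^{**}\setminus X$ weak$^*$, and take the path norm and the sequence $u$ of Proposition~\ref{pro:norm}. The sequence $(b_k)$ is non-decreasing. It is bounded, by item 3 of Lemma~\ref{lem:young} and Theorem~\ref{thm:main}. An element of $c_{00}$ with entries in $[0,1]$ is a convex combination of sequences with entries in $\{0,1\}$, so its norm is at most $\sup_kb_k$. Hence $\nn{\cdot}$ is equivalent to $\|\cdot\|_\infty$.

Pass to a subsequence of $u$ which generates a spreading model $(e_i)_{i\geq0}$. By item 1 of Proposition~\ref{pro:norm}, this does not change $\|\cdot\|_u$. The norm of $ae_0+\sum_is_i(e_i-e_{i-1})$ is at least $|a|\|z\|$, and differs from $\nn{s}$ by at most $|a|\|e_0\|$. It is therefore equivalent to $\max\{|a|,\|s\|_\infty\}$. Thus $(e_i)$ is equivalent to the summing basis.
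\end{proof}

For $1<p<\infty$, the James space $J_p$ is the completion of $c_{00}$ under the path norm
\[
\|s\|_{J_p}=\sup_{0\leq n_0<\dots<n_q}\Big(\sum_{i=1}^q|s_{n_i}-s_{n_{i-1}}|^p\Big)^{1/p},
\]
for which $b_k=(2k)^{1/p}$.

\begin{lemma}\label{lem:hump}
Let $X=c_0$ or $X=J_p$. Every bounded sequence in $X$ has a subsequence $u$ with $\|s\|_u\leq C\|s\|_X$ for all $s\in c_{00}$.
\end{lemma}
\begin{proof}
By a gliding hump argument there are a subsequence $u$, with coordinatewise limit $z$, and integers $q_0<q_1<\cdots$ such that
\[
\|u_n-z1_{[1,q_{n-1}]}-w_n\|\to0,\qquad w_n=u_n1_{(q_{n-1},q_n]}.
\]
Up to an error tending to $0$ as $n_0\to\infty$, the vector $\sum_is_i(u_{n_i}-u_{n_{i-1}})$ then equals
\[
z\tilde s+\sum_{i\geq0}(s_i-s_{i+1})w_{n_i},
\]
where the product is coordinatewise and $\tilde s$ arises from $(s_0,s_1,\dots)$ by repeating entries. This settles the case of $c_0$.

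For $J_p$, the sequence $z$ has finite $p$-variation, so $\|z\tilde s\|\leq C\|s\|_{J_p}$. Vectors $v_i$ supported on disjoint intervals satisfy $\|\sum v_i\|^p\leq(1+2^p)\sum\|v_i\|^p$, because at most two increments of a partition enter or leave any one interval. So the second term is also at most $C\|s\|_{J_p}$ in norm.
\end{proof}

\begin{corollary}\label{cor:james}
The space $c_0$ carries a continuous non-type (D) monotone map, but no locally uniformly continuous one.

Let $\omega_p(t)=t^{1/(p-1)}$ for $2<p<\infty$. Let $\omega_2(t)=t\log(e/t)$ for $t\leq1$, and $\omega_2(t)=1$ for $t\geq1$. For $2\leq p<\infty$, the space $J_p$ carries an $\omega_p$-continuous non-type (D) monotone map with bounded range. If a modulus $\omega$ satisfies $\liminf_{t\to0}\omega(t)/\omega_p(t)=0$, then every locally $\omega$-continuous monotone map on a closed subspace of $J_p$ is of type (D).
\end{corollary}
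\begin{proof}
The assertion on $c_0$ follows from Theorem~\ref{thm:cont}, Proposition~\ref{pro:nec}, and Lemmas~\ref{lem:young} and~\ref{lem:hump}.

The norm of $J_p$ satisfies $Y(\omega_p)$ by item 2 of Lemma~\ref{lem:young}, applied with the modulus $t^{1/(p-1)}$. For $p=2$ that item gives the bound $C\|r\|_{J_2}(N+1)2^{-N}$, as needed. The coordinate functionals of $J_p$ satisfy \eqref{eq:f}, and they satisfy \eqref{eq:sample} for every $\nu$. Propositions~\ref{pro:T} and~\ref{pro:suff} now provide the map.

Suppose that a closed subspace of $J_p$ carries a locally $\omega$-continuous non-type (D) monotone map. By Proposition~\ref{pro:nec} and Lemma~\ref{lem:hump}, the norm of $J_p$ satisfies $Y(\omega)$. If $p>2$, then \eqref{eq:growth} gives $\omega(k^{1/p-1})\geq ck^{-1/p}$ for some $c>0$ and all $k$. Hence $\liminf_{t\to0}\omega(t)/\omega_p(t)>0$.

If $p=2$, we use Young's lacunary example \cite{You}. The functions
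\[
\varphi(x)=\sum_{m=1}^N2^{-m}\cos(2\pi4^mx),\qquad\psi(x)=\sum_{m=1}^N2^{-m}\sin(2\pi4^mx)
\]
are bounded and $\frac12$-H\"older on $[0,1]$, uniformly in $N$. The total variation of $\psi$ is at most $2^{N+3}$, and $\int_0^1\varphi\psi'=\pi N$. Put $r_j=\varphi(j/n)$ and $s_j=2^{-N-3}\psi(j/n)$ for $1\leq j\leq n$. Then $\|r\|_{J_2}\leq C$, $\|s\|_{J_2}\leq C2^{-N}$ and $\var(s)\leq1$. Letting $n\to\infty$ in $Y(\omega)$, we get $N2^{-N}\leq C\omega(2^{-N})$. Hence $\liminf_{t\to0}\omega(t)/\omega_2(t)>0$.
\end{proof}

Finally we show that subspaces are needed in Theorem~\ref{thm:main}. A space $X$ has Pe\l czy\'nski's \emph{property (V)} if, for each bounded set $W\subset X^*$ which is not relatively weakly compact, there is a weakly unconditionally Cauchy series $\sum h_j$ in $X$ with $\sup_{g\in W}|\inner{h_j}{g}|\not\to0$. All spaces $C(K)$ have this property \cite{Pel}.

\begin{proposition}\label{pro:V}
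If $X$ has property (V), then every monotone map $T$ on $X$ which is uniformly continuous on bounded sets is of type (D).
\end{proposition}
\begin{proof}
We begin with an estimate. Suppose that a bounded $F:\N^q\to X^*$ satisfies $\|F(n)-F(m)\|\leq\Delta$ for \emph{interlacing} tuples, that is, when $n_1<m_1<\dots<n_q<m_q$. Then, for any bounded sequence $w$ and $i<i'$,
\begin{equation}\label{eq:inter}
|t_{i'}(w,F)-t_i(w,F)|\leq\Delta\sup_kb_k(w).
\end{equation}
Indeed, in the order $n_1,l_1,m_1,j_1,n_2,l_2,\dots$, the limit of $\inner{w_{j_a}-w_{l_a}}{F(m)-F(n)}$ is $t_a(w,F)-t_{a-1}(w,F)$. Sum over $i<a\leq i'$.

We claim that $T$ maps bounded sets to relatively weakly compact sets. Suppose that $y=(y_j)$ is bounded and that $\{Ty_j\}$ is not relatively weakly compact. Use property (V), rescale, and apply Rosenthal's disjointification lemma \cite{Die} to the bounded family of vectors $(\inner{h_i}{Ty_j})_i\in\ell^1$. After passing to subsequences, we have a weakly unconditionally Cauchy series $\sum h_j$ with
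\[
\inner{h_j}{Ty_j}\geq2,\qquad\sum_{i\neq j}|\inner{h_i}{Ty_j}|\leq1,\qquad\forall j.
\]
Let $B=\sup_{j,\pm}|\inner{y_j}{T(\pm y_j)}|$. Let $U:c_0\to X$ be the bounded operator sending the $i$th unit vector to $(2B+1)h_i$, and put $w_j=U1_{[1,j]}$. For $n\in\N^{2k}$ define
\[
x(n)=\frac1k\sum_{i=1}^k(w_{n_{k+i}}-w_{n_i})\in U(B_{c_0}),\qquad F_k(n)=Tx(n).
\]
For interlacing $n,m$ we have $\|x(n)-x(m)\|\leq2\|U\|/k$. So $F_k$ satisfies \eqref{eq:inter} with constants $\Delta_k\to0$.

Let $\theta_k$ be the limit of $\inner{x(n)}{F_k(n)}$ in the order $n_1,\dots,n_{2k}$. Replacing $x(n)$ by $x(m)$ for an interlacing $m$, we see that $\theta_k$ is within $C/k$ of
\[
\frac1k\sum_{i=1}^k\big(t_{k+i}(w,F_k)-t_i(w,F_k)\big).
\]
Since $b_q(w)\leq\|U\|$ for all $q$, \eqref{eq:inter} gives $\theta_k\to0$.

If $n$ is increasing and $n_k<l<n_{k+1}$, then $\inner{x(n)}{Ty_l}\geq2B+1$. So monotonicity at $x(n)$ and $y_l$ gives $\theta_k-t_k(y,F_k)\geq B+1$. Also $x(n)\to0$ weakly as $n_1\to\infty$ along increasing tuples. So monotonicity at $x(n)$ and $-y_l$ gives $\theta_k+t_0(y,F_k)\geq-B$. Thus
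\begin{equation}\label{eq:jump}
t_0(y,F_k)-t_k(y,F_k)\geq1-2\theta_k\to1.
\end{equation}

If $\sup_qb_q(y)<\infty$, this contradicts \eqref{eq:inter}. So $T$ sends every such sequence to a relatively weakly compact set. By Lemma~\ref{lem:hump} and the Eberlein--\v Smulian theorem, $T(U(B_{c_0}))$ is then relatively weakly compact for every bounded operator $U:c_0\to X$. Consequently, for a general $y$, all the iterated limits of $F_k$ exist in the weak topology of $X^*$. Each $t_i(y,F_k)$ is therefore the value of $w^*\text{-}\lim_ly_l\in X^{**}$ at the full iterated weak limit of $F_k$. This does not depend on $i$, which contradicts \eqref{eq:jump} and proves the claim.

If $T$ were non-type (D), take $z,z^*,\delta$ as in \eqref{eq:NI}. The set $T(\|z\|B_X)-z^*$ lies in an absolutely convex weakly compact set $W$. By the theorems of Goldstine and Mackey--Arens, some $x\in\|z\|B_X$ satisfies $|x-z|<\delta$ on $W$. This contradicts \eqref{eq:NI}.
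\end{proof}

Since $C[0,1]$ and $\ell^\infty$ contain $\ell^1$ and have property (V), Theorems~\ref{thm:cont} and~\ref{thm:main} and Proposition~\ref{pro:V} give our last result.

\begin{corollary}
The spaces $C[0,1]$ and $\ell^\infty$ satisfy the conditions of Theorem~\ref{thm:main} for every non-Lipschitz modulus. Each carries a continuous non-type (D) monotone map, but none which is uniformly continuous on bounded sets.
\end{corollary}

\end{document}
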